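\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\config}{\varUpsilon}
\newcommand{\Pone}{\mathscr{P}_{1}(\config)}
\newcommand{\ou}{\mathsf{P}}
\newcommand{\dou}{\mathsf{P}^{\star}}
\newcommand{\diff}{\mathsf{D}}
\newcommand{\skoro}{\mathsf{D}^{\star}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\fish}{\mathcal{I}}
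\newcommand{\W}{\mathcal{W}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\domH}{\operatorname{Dom}\mathcal{H}}
\newcommand{\F}{\mathfrak{F}}

\title{A short proof of the sharp Ricci curvature bound\\ for Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a Poisson measure over a complete and separable metric space, and let $\W$ be the non-local transport distance of Dello Schiavo, Herry, and Suzuki.
We give a short proof of their main theorem, in its full generality and with optimal constants.
The constants printed in their preprint are incorrect: the curvature is $1/2$ rather than $1$, and the Talagrand constant is $4$ rather than $1$.
Our method is to project geodesics on the numbers of points in finitely many sets.
We show that:
\begin{itemize}
\item $\W$ is complete and geodesic, by an argument that uses no topology on configurations;
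\item one inequality along the Ornstein--Uhlenbeck semi-group yields contractivity, the EVI, the convexity of the entropy, and the Talagrand and HWI inequalities;
\item none of the resulting constants can be improved.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

After \cite{Stu06,LV09}, a lower bound on the Ricci curvature can be read as a convexity property of the entropy along transport geodesics.
For Markov chains and jump processes, the relevant distance is given by a dynamical formula involving the logarithmic mean \cite{Maa11,Mie13,EM12,Erb14}.
Dello Schiavo, Herry, and Suzuki \cite{DHS} construct such a distance between point processes, and show that it makes the Poisson space positively curved.
In this paper we give a direct proof of their theorem, and we correct its constants.

\subsection{Main results}

Let $X$ be a complete and separable metric space, and $m$ a Borel measure on $X$ that is finite on bounded sets.
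We write $\config$ for the configuration space over $X$, $\pi$ for the Poisson measure with intensity $m$, and $\Pone$ for the probability measures on $\config$ whose intensity is finite on bounded sets.
We denote by $\ent$ and $\fish$ the entropy and the Fisher information relative to $\pi$, by $\dou$ the Ornstein--Uhlenbeck semi-group acting on measures, and by $\W$ the distance of \cite{DHS}.
All these objects are defined below.

\begin{theorem*}
The space $(\Pone,\W)$ is a complete geodesic extended metric space (Theorem~\ref{t:W}), and $\W$ is finite on $\domH=\{\ent<\infty\}$.
Furthermore, the following hold with $\kappa=1/2$ (Theorem~\ref{t:curvature}).
\begin{itemize}
\item The Talagrand inequality:
\begin{equation}\label{e:T}\tag{T}
\W^{2}(\mu,\pi)\le \frac{2}{\kappa}\,\ent(\mu),\qquad \mu\in\Pone.
\end{equation}
\item The contraction estimate:
\begin{equation}\label{e:C}\tag{C}
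\W(\dou_{t}\mu,\dou_{t}\xi)\le \e^{-\kappa t}\,\W(\mu,\xi),\qquad t\ge0,\quad \mu,\xi\in\domH.
\end{equation}
\item The Evolution Variational Inequality, where $\dd^{+}/\dd s$ is the upper right derivative:
\begin{equation}\label{e:EVI}\tag{EVI}
\ent(\dou_{s}\mu)+\frac12\frac{\dd^{+}}{\dd s}\W^{2}(\dou_{s}\mu,\xi)+\frac{\kappa}{2}\W^{2}(\dou_{s}\mu,\xi)\le\ent(\xi),\qquad s\ge0,\quad\mu,\xi\in\domH.
\end{equation}
\item The convexity of the entropy along every geodesic $(\mu_{r})_{r\in[0,1]}$ with endpoints in $\domH$:
\begin{equation}\label{e:CD}\tag{CD}
\ent(\mu_{r})\le(1-r)\ent(\mu_{0})+r\ent(\mu_{1})-\frac{\kappa}{2}r(1-r)\W^{2}(\mu_{0},\mu_{1}).
\end{equation}
\item The HWI inequality:
\begin{equation}\label{e:HWI}\tag{HWI}
\ent(\mu)\le\W(\mu,\pi)\sqrt{\fish(\mu)}-\frac{\kappa}{2}\W^{2}(\mu,\pi),\qquad\mu\in\domH.
\end{equation}
\end{itemize}
If $m\neq0$, each of these five statements fails for every $\kappa>1/2$ (Theorem~\ref{t:sharp}).
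\end{theorem*}

\begin{remark}\label{r:constants}
The text of \cite{DHS} from March 2023 asserts \eqref{e:T} with $\kappa=2$, and the other four statements with $\kappa=1$.
We do not prove these assertions, because they are false.
This can be checked without any knowledge of $\W$.
Take a bounded set $B$ with $m(B)>0$, and let $\pi_{\lambda}$ be the Poisson measure with intensity $\lambda m$ on $B$ and $m$ elsewhere.
Its density with respect to $\pi$ is $\lambda^{\eta(B)}\e^{-(\lambda-1)m(B)}$, whence
\begin{equation}\label{e:example}
\ent(\pi_{\lambda})=m(B)(\lambda\log\lambda-\lambda+1),\qquad \fish(\pi_{\lambda})=m(B)(\lambda-1)\log\lambda.
\end{equation}
With $\kappa=1$, \eqref{e:HWI} implies $\ent\le\fish/2$, which for $\lambda=\e^{2}$ reads $\e^{2}+1\le\e^{2}-1$.

The discrepancy has two sources.
The proof of \cite[Lem.~5.4]{DHS} treats the semi-group as if it commuted with the addition of a point, whereas the correct rule is \eqref{e:add} below.
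The proof of \cite[Thm.~5.17]{DHS} loses a factor $2$ when differentiating $\ent^{1/2}$.
We do not claim the value $1/2$ as new: it is the one with which \cite{EHS26} quotes the result of \cite{DHS}.
\end{remark}

\subsection{Summary of our proof}

Write $\theta$ for the logarithmic mean.
We derive the five statements from the inequality
\begin{equation}\label{e:star}\tag{$\star$}
\W^{2}(\dou_{s}\mu_{0},\dou_{t}\mu_{1})+2(t-s)\bigl(\ent(\dou_{t}\mu_{1})-\ent(\dou_{s}\mu_{0})\bigr)\le\theta(\e^{-s},\e^{-t})\,\W^{2}(\mu_{0},\mu_{1}).
\end{equation}
As is customary, we prove it by deforming a geodesic with the semi-group.
The usual obstacle is that nothing is known about the entropy or the Fisher information along this geodesic.
Two observations remove the obstacle.

First, we retain from a configuration only its numbers of points in finitely many disjoint sets.
This projection commutes with the semi-group and lowers the action.
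It turns any curve of finite action into a curve of densities on a countable set, where the chain rule is the one for functions of a real variable.

Second, we truncate the logarithm \emph{before} expanding the square in the action.
This gives a pointwise inequality, \eqref{e:square}, in which the Fisher information does not appear, and Fatou's lemma removes the truncation.

One compactness statement, Proposition~\ref{t:compact}, then removes the projection.
The same statement gives geodesics and completeness.

\subsection{Related works}

\subsubsection{The original proof}
The distance, and the theorem up to its constants, are due to \cite{DHS}.
The proof there builds a Polish topology on $\Pone$, proves the lower semi-continuity of $\fish$, and obtains a chain rule for $\ent$ by regularizing in time and in space.
It then penalizes the action by the Fisher information, passes to the limit by $\Gamma$-convergence to get an EVI with constant $0$, deduces from \cite{DS08} that geodesics have finite entropy, and runs the deformation a second time.
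It also relies on the logarithmic Sobolev inequality of \cite{Wu00}.
None of these steps is needed here, and we use no result of \cite{DHS}.
We do borrow from that paper the form of the deformed flux, the truncated logarithm, and the ideas behind Lemmas~\ref{t:test} and~\ref{t:apriori}.

\subsubsection{Stationary and interacting point processes}
\cite{HS25} builds on \cite{DHS} to treat stationary processes.
\cite{EHS26} proves an EVI for a class of Papangelou processes on $\mathbb{R}^{d}$, with constant $1/2$ in the Poisson case.
That proof also discretizes space.
It approximates the dynamics by finite Markov chains on a lattice, establishes a Bochner inequality for them, applies \cite{EM12}, and concludes by $\Gamma$-convergence of distances and entropies.
Our argument is specific to the Poisson case, where the counts form an exact factor of the dynamics.
In exchange, it requires neither a Bochner inequality nor the theory for finite chains, and it applies to every $(X,m)$.

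\subsubsection{Action estimates and intertwining}
Deforming a curve by the semi-group goes back to \cite{OW05,DS08}, and to \cite{EM12,Erb14} for non-local operators.
Integrated action estimates with a regularized entropy appear in \cite{AGS15}, and \cite{Wir18} derives an EVI from a gradient estimate for a large class of Dirichlet forms.
Lemma~\ref{t:contraction} is an instance of the intertwining method, see \cite{Cha06} for the $M/M/\infty$ queue and \cite{CM17,MWZ24} for entropic curvature.
Finite-dimensional projections serve a similar purpose on the Wiener space in \cite{FSS10}.
Our deductions of \eqref{e:CD} and \eqref{e:HWI} follow \cite{DS08} and \cite{EM12}, respectively.

\subsection{Outline of the paper}
Sections~\ref{s:pp} and~\ref{s:ou} fix the notation and recall standard facts on point processes and on the semi-group.
Section~\ref{s:ce} contains the compactness result for the continuity equation.
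We prove the theorem in Section~\ref{s:ricci}.
The Appendix contains a lemma of measure theory.

\section{Preliminary results for point processes}\label{s:pp}

\subsection{Intensity measures, Campbell measures}
The space $\config$ consists of the Borel measures on $X$ that take finite integer values on bounded sets.
Its $\sigma$-algebra is generated by the counts $\eta\mapsto\eta(B)$.
The \emph{intensity} and the \emph{reduced Campbell measure} of a probability measure $\mu$ on $\config$ are
\[
I_{\mu}(B):=\int\eta(B)\,\mu(\dd\eta),\qquad C_{\mu}(u):=\iint u(\eta-\delta_{x},x)\,\eta(\dd x)\,\mu(\dd\eta).
\]
Note that $C_{\mu}(\config\times B)=I_{\mu}(B)$.
For a function $F$ on $\config$, set $F^{+}(\eta,x):=F(\eta+\delta_{x})$.
The Mecke formula \cite[Thm.~4.1]{LP18} states that $C_{\pi}=\pi\otimes m$.
Hence $C_{\rho\pi}=\rho^{+}(\pi\otimes m)$.

\subsection{Cells, cylinders, boxes}
Let $X_{k}$ be the open ball of radius $k\ge1$ around a fixed point, and let $(U_{i})$ be a countable base of $X$.
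\begin{itemize}
\item The \emph{cells} of level $k$ are the elements of the finite partition of $X_{k}$ generated by the sets $X_{i}$ and $U_{i}$, $i\le k$.
Finite unions of cells form a countable ring $\mathfrak{U}$, which generates the Borel sets.
\item The \emph{cylinders} of level $k$ are the sets $A=\{\eta:\eta(B)=n_{B}\text{ for all cells $B$ of level $k$}\}$.
They form a countable partition of $\config$, and generate a $\sigma$-algebra $\F_{k}$.
The $\F_{k}$ increase and generate the $\sigma$-algebra of $\config$.
\item The \emph{boxes} of level $k$ are the products $A\times B$ of a cylinder and a cell of level $k$.
Two boxes of arbitrary levels are nested or disjoint.
\end{itemize}
If $A^{B}$ is the cylinder obtained from $A$ by raising $n_{B}$ by one, then
\begin{equation}\label{e:box}
(\mu\otimes m)(A\times B)=m(B)\,\mu(A),\qquad C_{\mu}(A\times B)=(n_{B}+1)\,\mu(A^{B}).
\end{equation}
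Throughout the paper, $\mu^{j}\to\mu$ means that $\mu^{j}(A)\to\mu(A)$ for every cylinder $A$.
Such limits are unique.

\begin{definition}
A sequence $(\mu^{j})\subset\Pone$ is \emph{tame} if $M(B):=\sup_{j}I_{\mu^{j}}(B)$ is finite for bounded $B$, and $M(B_{n})\to0$ whenever the bounded sets $B_{n}$ decrease to $\varnothing$.
\end{definition}

Constant sequences in $\Pone$ are tame.

\begin{lemma}\label{t:extension}
If $(\mu^{j})$ is tame and $\mu^{j}(A)$ converges for every cylinder $A$, then $\mu^{j}\to\mu$ for some $\mu\in\Pone$, and $I_{\mu}\le M$ on $\mathfrak{U}$.
\end{lemma}

\begin{proof}
The counts of level $k$ have bounded means, so their laws converge to a probability law.
These limits are consistent in $k$.
By Kolmogorov's theorem they define an integer-valued, finitely additive process $\zeta\ge0$ on $\mathfrak{U}$, and $\mathbb{E}\,\zeta(B)\le M(B)$ by Fatou's lemma.
We now use the existence theorem for random measures, due to Harris \cite[Thm.~2.15]{Kal17}: a non-negative, almost surely finitely additive process on a generating ring of bounded sets is a version of a random measure, provided $\zeta(B_{n})\to0$ in probability whenever $B_{n}\downarrow\varnothing$ in the ring.
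Tameness gives this condition.
The random measure is integer-valued on $\mathfrak{U}$, hence on all bounded Borel sets by a monotone class argument.
We take for $\mu$ its law.
\end{proof}

\subsection{Relative entropy}
Let $\Phi(z):=z\log z-z+1\ge0$.
We set $\ent(\mu):=\int\Phi(\rho)\,\dd\pi$ if $\mu=\rho\pi$, and $\ent(\mu):=\infty$ if $\mu\not\ll\pi$.
Let $\ent_{k}(\mu)$ be the relative entropy of the restrictions of $\mu$ and $\pi$ to $\F_{k}$.
As for any generating filtration \cite[Prop.~15.6]{Geo11},
\begin{equation}\label{e:entropy}
\ent_{k}(\mu)\uparrow\ent(\mu)\qquad\text{as }k\to\infty.
\end{equation}
Each $\ent_{k}(\mu)$ is a sum, over cylinders $A$, of non-negative lower semi-continuous functions of $\mu(A)$.
Thus $\ent$ is lower semi-continuous for our convergence.
Finally, the inequality $\mu(F)\le\ent(\mu)+\log\pi(\e^{F})$ gives
\begin{equation}\label{e:tame}
\lambda I_{\mu}(B)\le\ent(\mu)+(\e^{\lambda}-1)\,m(B),\qquad\lambda>0.
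\end{equation}
Consequently, $\domH\subset\Pone$, we have $I_{\mu}\ll m$ for $\mu\in\domH$, and \emph{sequences with bounded entropy are tame}.

\section{Discrete operators and the Ornstein--Uhlenbeck semi-group}\label{s:ou}

The \emph{difference operator} and the \emph{divergence} are
\[
\diff F:=F^{+}-F,\qquad\skoro w(\eta):=\int w(\eta-\delta_{x},x)\,\eta(\dd x)-\int w(\eta,x)\,m(\dd x).
\]
By the Mecke formula, $\skoro\colon L^{1}(\pi\otimes m)\to L^{1}(\pi)$ has norm at most $2$, and
\begin{equation}\label{e:ipp}
\int G\,\skoro w\,\dd\pi=\int\diff G\;w\,\dd(\pi\otimes m),\qquad G\text{ bounded}.
\end{equation}

The \emph{Ornstein--Uhlenbeck semi-group} is $\ou_{t}F(\eta):=\mathbb{E}\,F(\eta_{t}+\omega_{t})$.
Here $\eta_{t}$ keeps each point of $\eta$ independently with probability $\e^{-t}$, and $\omega_{t}$ is an independent Poisson process with intensity $(1-\e^{-t})m$.
On functions of $(\eta,x)$, it acts on $\eta$.
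It is a Markov semi-group, symmetric with respect to $\pi$ and strongly continuous on $L^{1}(\pi)$; see \cite{Las16} for background.
Its dual $\dou_{t}$ preserves $\Pone$ and maps $\rho\pi$ to $(\ou_{t}\rho)\pi$, so it decreases $\ent$ by Jensen's inequality.
From the definition, $\dou_{t}\mu\to\mu$ as $t\to0$, and $\dou_{t}\mu\to\pi$ as $t\to\infty$.

A point added to $\eta$ survives with probability $\e^{-t}$.
Therefore
\begin{equation}\label{e:add}
(\ou_{t}F)^{+}=\e^{-t}\,\ou_{t}(F^{+})+(1-\e^{-t})\,\ou_{t}F.
\end{equation}
Subtracting $\ou_{t}F$, and then dualizing with \eqref{e:ipp}, we get
\begin{equation}\label{e:commute}
\diff\ou_{t}=\e^{-t}\,\ou_{t}\diff,\qquad\ou_{t}\skoro=\e^{-t}\,\skoro\ou_{t}.
\end{equation}

The semi-group preserves $\F_{k}$-measurability.
Indeed, the counts of level $k$ evolve as independent $M/M/\infty$ queues, with birth rates $m(B)$ and death rates $n_{B}$.
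Their backward equation is $\partial_{t}\ou_{t}G=-\skoro\diff\ou_{t}G$, for $G$ bounded and $\F_{k}$-measurable.
Let $\rho$ be $\F_{k}$-measurable with $\rho\pi\in\Pone$.
Then
\begin{equation}\label{e:forward}
\|\diff\rho\|_{L^{1}(\pi\otimes m)}\le m(X_{k})+I_{\rho\pi}(X_{k}),\qquad\ou_{t}\rho-\rho=-\int_{0}^{t}\ou_{q}\skoro\diff\rho\,\dd q.
\end{equation}
The bound is the Mecke formula.
For the identity, integrate the backward equation against $\rho\pi$, and move the operators onto $\rho$ by the Mecke formula and symmetry.

\section{Continuity equation}\label{s:ce}

\subsection{The Lagrangian functional}
For $a,b\ge0$ and $w\in\mathbb{R}$, set
\[
\theta(a,b):=\int_{0}^{1}a^{1-r}b^{r}\,\dd r,\qquad\alpha(a,b,w):=\frac{w^{2}}{\theta(a,b)},
\]
with $0/0=0$ and $w^{2}/0=\infty$ for $w\ne0$.
For distinct $a,b>0$, we have $\theta(a,b)=(b-a)/(\log b-\log a)$.
The function $\theta$ is continuous, concave, $1$-homogeneous, and non-decreasing in each variable.
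It satisfies $\theta(0,b)=0$ and $\theta(a,b)\le(a+b)/2$.
It follows that $\alpha$ is convex, lower semi-continuous, and $1$-homogeneous.

Given $\sigma$-finite measures $a,b\ge0$ and a signed one $\nu$, all dominated by some $\sigma$, let
\[
\mathsf{A}(a,b,\nu):=\int\alpha\Bigl(\frac{\dd a}{\dd\sigma},\frac{\dd b}{\dd\sigma},\frac{\dd\nu}{\dd\sigma}\Bigr)\dd\sigma=\mathsf{A}(a,b,|\nu|).
\]
This does not depend on $\sigma$.
For disjoint sets $R_{i}$ on which the three measures are finite, Jensen's inequality gives
\begin{equation}\label{e:jensen}
\sum_{i}\alpha\bigl(a(R_{i}),b(R_{i}),\nu(R_{i})\bigr)\le\mathsf{A}(a,b,\nu).
\end{equation}

A \emph{flux} is a signed measure $\nu$ on $\config\times X$ with $|\nu|(\config\times B)<\infty$ for bounded $B$.
The \emph{Lagrangian} is
\[
\lag(\mu,\nu):=\mathsf{A}(\mu\otimes m,C_{\mu},\nu),\qquad\mu\in\Pone.
\]
When $\mu=\rho\pi$ and $\nu=w(\pi\otimes m)$, we write it as $\lag(\rho,w)=\int\alpha(\rho,\rho^{+},w)\,\dd(\pi\otimes m)$.
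The \emph{Fisher information} of such a $\mu$ is
\[
\fish(\mu):=\int\diff\rho\;\diff\log\rho\,\dd(\pi\otimes m)=\lag(\mu,C_{\mu}-\mu\otimes m).
\]

The next lemma determines the value of the curvature.

\begin{lemma}\label{t:contraction}
For $\rho\pi\in\Pone$, $w\in L^{1}(\pi\otimes m)$, and $t\ge0$,
\[
\lag(\ou_{t}\rho,\e^{-t}\ou_{t}w)\le\e^{-t}\lag(\rho,w).
\]
\end{lemma}

\begin{proof}
By \eqref{e:add}, $(\ou_{t}\rho)^{+}\ge\e^{-t}\ou_{t}(\rho^{+})$, and of course $\ou_{t}\rho\ge\e^{-t}\ou_{t}\rho$.
By monotonicity, homogeneity, and Jensen's inequality,
\[
\alpha\bigl(\ou_{t}\rho,(\ou_{t}\rho)^{+},\e^{-t}\ou_{t}w\bigr)\le\e^{-t}\alpha\bigl(\ou_{t}\rho,\ou_{t}(\rho^{+}),\ou_{t}w\bigr)\le\e^{-t}\,\ou_{t}\bigl[\alpha(\rho,\rho^{+},w)\bigr].
\]
We integrate, and use the invariance of $\pi$.
\end{proof}

\subsection{Solutions and their first properties}
A \emph{solution} $(\bar\mu,\bar\nu)$ consists of measurable families $(\mu_{t})_{t\in[0,1]}$ in $\Pone$ and $(\nu_{t})_{t\in[0,1]}$ of fluxes, such that $V(B):=\int_{0}^{1}|\nu_{t}|(\config\times B)\,\dd t<\infty$ for bounded $B$, and
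\begin{equation}\label{e:ce}\tag{CE}
\mu_{t}(G)-\mu_{0}(G)=\int_{0}^{t}\nu_{r}(\diff G)\,\dd r,\qquad t\in[0,1].
\end{equation}
Here $G$ ranges over the \emph{exponentials} $\e^{-\eta(h)}$, with $h\ge0$ bounded, continuous, and of bounded support.
This is the distributional equation of \cite{DHS}, written for the continuous representative of the curve.
The \emph{action} and the \emph{distance} are
\[
\act(\bar\mu,\bar\nu):=\int_{0}^{1}\lag(\mu_{t},\nu_{t})\,\dd t,\qquad\W^{2}(\mu,\xi):=\inf\bigl\{\act(\bar\mu,\bar\nu):\mu_{0}=\mu,\ \mu_{1}=\xi\bigr\}.
\]
Choosing jointly measurable densities, we see that $\act(\bar\mu,\bar\nu)=\mathsf{A}(a,b,\bar\nu)$ for the measures
\begin{equation}\label{e:spacetime}
a:=\dd t\,(\mu_{t}\otimes m),\qquad b:=\dd t\,C_{\mu_{t}},\qquad\bar\nu:=\dd t\,\nu_{t}\qquad\text{on }[0,1]\times\config\times X.
\end{equation}

Call $G$ \emph{local} if it is bounded and, for some $k$, measurable for $\mathfrak{B}_{k}:=\sigma(\eta(B):B\subset X_{k})$.

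\begin{lemma}\label{t:test}
Requiring \eqref{e:ce} for exponentials, for indicators of cylinders, or for all local functions gives the same solutions.
\end{lemma}

\begin{proof}
Exponentials and indicators of cylinders are local.
Conversely, consider the bounded $\mathfrak{B}_{k}$-measurable $G$ that satisfy \eqref{e:ce}.
They form a vector space containing the constants.
It is closed under bounded pointwise convergence, since $\diff G=0$ off $\config\times X_{k}$ and $V(X_{k})<\infty$.
By the monotone class theorem, it suffices that it contain a multiplicative family generating $\mathfrak{B}_{k}$.
The exponentials with $h=0$ off the open set $X_{k}$ form such a family.
So do the indicators of the events in $\bigcup_{l}(\mathfrak{B}_{k}\cap\F_{l})$, each of which is a countable sum of indicators of cylinders of a single level.
\end{proof}

\begin{lemma}\label{t:apriori}
If $\act(\bar\mu,\bar\nu)\le K<\infty$, then for bounded $B$ and $0\le s\le t\le1$,
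\begin{gather}
\label{e:intensity} I_{\mu_{t}}(B)\le I_{\mu_{0}}(B)+V(B),\\
\label{e:flux}\Bigl(\int_{s}^{t}|\nu_{r}|(\config\times B)\,\dd r\Bigr)^{2}\le(t-s)\,K\,\theta\bigl(m(B),\,2I_{\mu_{0}}(B)+m(B)+K\bigr).
\end{gather}
In particular, $I_{\mu_{0}}\ll m$ implies $I_{\mu_{t}}\ll m$.
\end{lemma}

\begin{proof}
For \eqref{e:intensity}, test \eqref{e:ce} with $\eta(B)\wedge n$ and let $n\to\infty$.
By \eqref{e:jensen} for the single set $[s,t]\times\config\times B$, the left-hand side of \eqref{e:flux} is then at most $(t-s)K\theta(m(B),I_{\mu_{0}}(B)+V(B))$.
For $[s,t]=[0,1]$ this gives $2V(B)^{2}\le K(m(B)+I_{\mu_{0}}(B)+V(B))$.
Hence $V(B)\le\max\{K,m(B)+I_{\mu_{0}}(B)\}$, and \eqref{e:flux} follows.
The last claim holds because $\theta(0,\cdot)=0$.
\end{proof}

\subsection{Compactness of solutions}

\begin{proposition}\label{t:compact}
Let $(\bar\mu^{j},\bar\nu^{j})$ be solutions with $(\mu_{0}^{j})$ tame and $K:=\liminf_{j}\act(\bar\mu^{j},\bar\nu^{j})<\infty$.
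There is a solution $(\bar\mu,\bar\nu)$ with action at most $K$ such that, along a subsequence, $\mu_{t}^{j}\to\mu_{t}$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
We may assume that the actions are finite and converge to $K$.

\paragraph{The curve.}
For a cylinder $A$ of level $k$, we have $|\diff1_{A}|\le1_{\config\times X_{k}}$.
By \eqref{e:ce} and \eqref{e:flux}, the functions $t\mapsto\mu_{t}^{j}(A)$ are equicontinuous.
Along a diagonal subsequence they converge uniformly, for every $A$.
Since $\theta$ is continuous and $\theta(0,\cdot)=0$, Lemma~\ref{t:apriori} also shows that $(\mu_{t}^{j})_{j}$ is tame, with bounds independent of $t$.
By Lemma~\ref{t:extension}, $\mu_{t}^{j}\to\mu_{t}$ for some $\mu_{t}\in\Pone$, and $\sup_{t}I_{\mu_{t}}(X_{k})<\infty$ for all $k$.
The family $(\mu_{t})$ is measurable, being continuous on cylinders.

\paragraph{The flux.}
Define $a^{j},b^{j},a,b$ as in \eqref{e:spacetime}.
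By \eqref{e:box}, $a^{j}\to a$ and $b^{j}\to b$ on every set $J\times Q$, where $J$ is an interval with rational endpoints and $Q$ is a box.
Let $\mathfrak{R}$ be the countable ring generated by these sets.
They are stable under intersection, so the indicator of an element of $\mathfrak{R}$ is a finite linear combination of their indicators.
The convergence thus holds on $\mathfrak{R}$.

Lemma~\ref{t:lsc} gives $w\in L^{2}(a+b)$ such that $\bar\nu:=w(a+b)$ satisfies $\mathsf{A}(a,b,\bar\nu)\le K$, and $\bar\nu^{j}\to\bar\nu$ on $\mathfrak{R}$ along a subsequence.
We have $\bar\nu=\dd t\,\nu_{t}$ with $\nu_{t}:=w_{t}(\mu_{t}\otimes m+C_{\mu_{t}})$.
Moreover $V(X_{k})<\infty$, because $a+b$ is finite on $[0,1]\times\config\times X_{k}$.
For a cylinder $A$, the function $\diff1_{A}$ is a finite linear combination of indicators of boxes.
Hence \eqref{e:ce} for $G=1_{A}$ passes to the limit at rational times, and holds at all times by continuity.
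We conclude by Lemma~\ref{t:test}.
\end{proof}

Applying the proposition to almost optimal solutions gives the following.

\begin{corollary}\label{t:W-lsc}
If $(\mu^{j})$ is tame, $\mu^{j}\to\mu$, and $\xi^{j}\to\xi$, then $\W(\mu,\xi)\le\liminf_{j}\W(\mu^{j},\xi^{j})$.
\end{corollary}

\section{Sharp Ricci curvature bounds on the Poisson space}\label{s:ricci}

\subsection{The variational distance}

\begin{theorem}\label{t:W}
The map $\W$ is a complete extended distance on $\Pone$.
If $W:=\W(\mu_{0},\mu_{1})$ is finite, the infimum defining it is attained.
Every minimizer satisfies $\W(\mu_{s},\mu_{t})=|t-s|\,W$ for all $s,t$, and $\lag(\mu_{t},\nu_{t})=W^{2}$ for almost every $t$.
\end{theorem}

\begin{proof}
Proposition~\ref{t:compact}, applied to a minimizing sequence, gives a minimizer.
If $W=0$, its flux vanishes, so $\mu_{0}=\mu_{1}$.
Symmetry follows by reversing time.
Running two solutions in succession, rescaled to durations $\lambda$ and $1-\lambda$, gives
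\[
\W^{2}(\mu,\chi)\le\lambda^{-1}\W^{2}(\mu,\xi)+(1-\lambda)^{-1}\W^{2}(\xi,\chi).
\]
Optimizing in $\lambda\in(0,1)$ yields the triangle inequality.

Take a minimizer with $W>0$, and let $E_{s,t}:=\int_{s}^{t}\lag(\mu_{r},\nu_{r})\,\dd r$.
Rescaling $[s,t]$ to $[0,1]$, we find
\[
\W(\mu_{s},\mu_{t})\le\sqrt{(t-s)E_{s,t}}\le\tfrac12\bigl((t-s)W+E_{s,t}/W\bigr).
\]
Over the three intervals $[0,s]$, $[s,t]$, $[t,1]$, the right-hand sides add up to $W$, and the left-hand sides to at least $W$.
All these inequalities are therefore equalities.
This forces $E_{s,t}=(t-s)W^{2}$ and $\W(\mu_{s},\mu_{t})=(t-s)W$.

Finally, let $(\xi^{j})$ be a Cauchy sequence; we may assume that $\sup_{j}\W(\xi^{1},\xi^{j})<\infty$.
Proposition~\ref{t:compact}, applied to minimizers from $\xi^{1}$ to $\xi^{j}$, gives a subsequence $\xi^{j_{i}}\to\xi\in\Pone$.
By Corollary~\ref{t:W-lsc}, $\W(\xi^{n},\xi)\le\liminf_{i}\W(\xi^{n},\xi^{j_{i}})$, which vanishes as $n\to\infty$.
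\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{t:star}
Let $\mu_{0}\in\domH$ and $\mu_{1}\in\Pone$ with $W:=\W(\mu_{0},\mu_{1})<\infty$.
Then \eqref{e:star} holds for all $0\le s\le t$, with the convention $0\cdot\infty=0$.
\end{theorem}

\begin{proof}
Let $(\mu_{r},\nu_{r})_{r\in[0,1]}$ be a minimizer.
The level $k$ is fixed until the last step.

\paragraph{Projection on the counts.}
On each cylinder $A$ and each box $Q$ of level $k$, set
\[
\rho_{r}:=\frac{\mu_{r}(A)}{\pi(A)}\quad\text{on }A,\qquad w_{r}:=\frac{\nu_{r}(Q)}{(\pi\otimes m)(Q)}\quad\text{on }Q,
\]
and let $w_{r}:=0$ off $\config\times X_{k}$.
The numerators vanish whenever the denominators do.
Indeed, a $\pi$-null cylinder prescribes a point in an $m$-null cell, and $I_{\mu_{r}}\ll m$ by \eqref{e:tame} and Lemma~\ref{t:apriori}.
A $(\pi\otimes m)$-null box is then $(\mu_{r}\otimes m)$-null, hence $\nu_{r}$-null for almost every $r$ by \eqref{e:jensen}.

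The functions $\rho_{r}$, $\rho_{r}^{+}$, $w_{r}$ are constant on each $Q$.
By \eqref{e:box}, their integrals over $Q$ are $(\mu_{r}\otimes m)(Q)$, $C_{\mu_{r}}(Q)$, $\nu_{r}(Q)$.
Thus \eqref{e:jensen} and Theorem~\ref{t:W} give
\begin{equation}\label{e:projected}
\lag(\rho_{r},w_{r})\le\lag(\mu_{r},\nu_{r})=W^{2}\qquad\text{for almost every }r.
\end{equation}
We also have $\int_{0}^{1}\|w_{r}\|_{L^{1}}\,\dd r\le V(X_{k})<\infty$, and $\sup_{r}\|\diff\rho_{r}\|_{L^{1}}<\infty$ by \eqref{e:forward} and \eqref{e:intensity}.
Since $\skoro w_{r}$ is $\F_{k}$-measurable, \eqref{e:ipp} and \eqref{e:ce} for the cylinders of level $k$ show that
\[
\rho_{r}=\rho_{0}+\int_{0}^{r}\skoro w_{q}\,\dd q\qquad\text{in }L^{1}(\pi).
\]

\paragraph{Deformation by the semi-group.}
Write $T:=t-s$ and $\tau=\tau(r):=s+rT$.
Define
\[
f_{r}:=\ou_{\tau}\rho_{r},\qquad u_{r}:=\e^{-\tau}\ou_{\tau}w_{r},\qquad v_{r}:=u_{r}-T\,\diff f_{r}.
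\]
By \eqref{e:forward}, for $h>0$,
\[
f_{r+h}-f_{r}=\ou_{\tau+hT}\int_{r}^{r+h}\skoro w_{q}\,\dd q-\int_{\tau}^{\tau+hT}\ou_{q}\skoro\diff\rho_{r}\,\dd q.
\]
The bounds of the previous step show that $r\mapsto f_{r}$ is absolutely continuous in $L^{1}(\pi)$, and that $\int_{0}^{1}\|v_{r}\|_{L^{1}}\,\dd r<\infty$.
We divide by $h$ and let $h\to0$.
By \eqref{e:commute}, for almost every $r$,
\begin{equation}\label{e:deformed}
\partial_{r}f_{r}=\ou_{\tau}\skoro(w_{r}-T\,\diff\rho_{r})=\skoro v_{r}.
\end{equation}
Hence $(f_{r}\pi,v_{r}(\pi\otimes m))$ is a solution.
Moreover, by Lemma~\ref{t:contraction} and \eqref{e:projected},
\begin{equation}\label{e:u}
\int_{0}^{1}\lag(f_{r},u_{r})\,\dd r\le W^{2}\int_{0}^{1}\e^{-\tau(r)}\,\dd r=\theta(\e^{-s},\e^{-t})\,W^{2}.
\end{equation}

\paragraph{Expansion of the square.}
We claim that
\begin{equation}\label{e:level}
\W^{2}(f_{0}\pi,f_{1}\pi)+2T\,\ent(f_{1}\pi)\le\theta(\e^{-s},\e^{-t})\,W^{2}+2T\,\ent(f_{0}\pi).
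\end{equation}
If $T=0$, then $v=u$ and this follows from \eqref{e:u}.
Let $T>0$.
For $r>0$ we have $f_{r}>0$: the thinning empties $X_{k}$ with positive probability, and the law of $\omega_{\tau}$ charges every cylinder that $\pi$ charges.

Let $\ell_{n}:=(-n)\vee(\log\wedge\,n)$ and $\Phi_{n}(z):=\int_{1}^{z}\ell_{n}$, so that $0\le\Phi_{n}\uparrow\Phi$.
Drop the index $r$, and put
\[
\hat f:=\theta(f,f^{+}),\qquad c_{n}:=\frac{\diff\ell_{n}(f)}{\diff\log f},
\]
with $c_{n}:=1$ where $\diff f=0$.
Then $0\le c_{n}\le1$, $c_{n}\to1$ pointwise, and $\diff\ell_{n}(f)=c_{n}\diff f/\hat f$.
Since $u=v+T\diff f$, we have $u^{2}\ge c_{n}u^{2}\ge c_{n}(v^{2}+2Tv\,\diff f)$.
Dividing by $\hat f$ gives
\begin{equation}\label{e:square}
c_{n}\frac{v^{2}}{\hat f}+2T\,v\,\diff\ell_{n}(f)\le\frac{u^{2}}{\hat f}.
\end{equation}
On each cylinder charged by $\pi$, the value of $f_{r}$ is an absolutely continuous real function of $r$.
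We apply the chain rule to it and sum over the cylinders, which is legitimate because $|\ell_{n}|\le n$.
By \eqref{e:deformed} and \eqref{e:ipp},
\[
\int\Phi_{n}(f_{1})\,\dd\pi-\int\Phi_{n}(f_{0})\,\dd\pi=\int_{0}^{1}\!\!\int v\,\diff\ell_{n}(f)\,\dd(\pi\otimes m)\,\dd r.
\]
Integrating \eqref{e:square} and using \eqref{e:u}, we obtain
\[
\int_{0}^{1}\!\!\int c_{n}\frac{v^{2}}{\hat f}\,\dd(\pi\otimes m)\,\dd r+2T\int\Phi_{n}(f_{1})\,\dd\pi\le\theta(\e^{-s},\e^{-t})\,W^{2}+2T\,\ent(f_{0}\pi).
\]
As $n\to\infty$, Fatou's lemma gives \eqref{e:level}.

\paragraph{Removal of the projection.}
The measure $f_{0}\pi$ has an $\F_{k}$-measurable density.
It agrees with $\dou_{s}\mu_{0}$ on $\F_{k}$, because $\ou_{s}$ preserves $\F_{k}$-measurability.
As $k\to\infty$, it therefore converges to $\dou_{s}\mu_{0}$, and its entropy increases to $\ent(\dou_{s}\mu_{0})$ by \eqref{e:entropy}.
The same holds for $f_{1}\pi$ and $\dou_{t}\mu_{1}$.
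The first sequence has entropy at most $\ent(\mu_{0})$, so it is tame.
By Corollary~\ref{t:W-lsc}, \eqref{e:level} gives \eqref{e:star} in the limit.
\end{proof}

The same construction bounds the speed of the semi-group.

\begin{lemma}\label{t:speed}
For $\mu\in\domH$ and $t>0$, we have $\W(\mu,\dou_{t}\mu)\le t\sqrt{\fish(\mu)}$.
\end{lemma}

\begin{proof}
Apply the first two steps above, with $s=0$, to the constant solution $(\mu,0)$, whose projected density we call $\rho$.
Then $v_{r}=-t\,\e^{-\tau}\ou_{\tau}\diff\rho$.
By \eqref{e:box}, $\diff\rho$ is the projection of the flux $C_{\mu}-\mu\otimes m$.
Thus Lemma~\ref{t:contraction} and \eqref{e:jensen} give $\lag(f_{r},v_{r})\le t^{2}\lag(\rho,\diff\rho)\le t^{2}\fish(\mu)$.
We let $k\to\infty$ as in the last step.
\end{proof}

\subsection{Functional inequalities and entropic curvature bounds}

\begin{theorem}\label{t:curvature}
The distance $\W$ is finite on $\domH$, and \eqref{e:T}, \eqref{e:C}, \eqref{e:EVI}, \eqref{e:CD}, and \eqref{e:HWI} hold with $\kappa=1/2$.
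\end{theorem}

\begin{proof}
Taking $s=t$ in \eqref{e:star} gives \eqref{e:C}.
Taking $\mu_{0}=\mu_{1}=\mu\in\domH$ gives
\begin{equation}\label{e:orbit}
\W^{2}(\dou_{s}\mu,\dou_{t}\mu)\le2(t-s)\bigl(\ent(\dou_{s}\mu)-\ent(\dou_{t}\mu)\bigr).
\end{equation}
Together they yield $\W(\dou_{n}\mu,\dou_{n+1}\mu)\le\e^{-n/2}\sqrt{2\ent(\mu)}$, which is summable in $n$.
Since $\dou_{n}\mu\to\pi$, Corollary~\ref{t:W-lsc} shows that $\W(\mu,\pi)<\infty$.
Hence $\W$ is finite on $\domH$.

Now let $\xi\in\domH$ and $\mu\in\Pone$ be at finite distance.
For $(\mu_{0},\mu_{1})=(\xi,\mu)$ and $(s,t)=(0,h)$, inequality \eqref{e:star} reads
\begin{equation}\label{e:step}
\ent(\dou_{h}\mu)+\frac{\W^{2}(\dou_{h}\mu,\xi)-\W^{2}(\mu,\xi)}{2h}+\frac{1-\theta(1,\e^{-h})}{2h}\,\W^{2}(\mu,\xi)\le\ent(\xi).
\end{equation}
As $h\to0$, the last coefficient tends to $1/4$, and $\liminf_{h}\ent(\dou_{h}\mu)\ge\ent(\mu)$ by lower semi-continuity.
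Each remaining statement follows by letting $h\to0$ after one of the following choices.

\paragraph{Talagrand inequality.}
Take $\mu=\pi$, so that the first two terms of \eqref{e:step} vanish.
Outside of $\domH$ there is nothing to prove.

\paragraph{Evolution Variational Inequality.}
Replace $\mu$ by $\dou_{s}\mu$.

\paragraph{Geodesic convexity.}
Take $\mu=\mu_{r}$, and average \eqref{e:step} over $\xi=\mu_{0}$ and $\xi=\mu_{1}$ with weights $1-r$ and $r$.
By the triangle inequality, every $\chi\in\Pone$ satisfies
\[
(1-r)\W^{2}(\chi,\mu_{0})+r\,\W^{2}(\chi,\mu_{1})\ge r(1-r)\W^{2}(\mu_{0},\mu_{1}),
\]
with equality for $\chi=\mu_{r}$.
The average of the difference quotients is thus non-negative, and we discard it.

\paragraph{HWI inequality.}
Take $\xi=\pi$.
Since $b^{2}-a^{2}\ge-2a|b-a|$ for $a\ge0$, the triangle inequality and Lemma~\ref{t:speed} bound the difference quotient from below by $-\W(\mu,\pi)\sqrt{\fish(\mu)}$.
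\end{proof}

\begin{remark}
By \eqref{e:orbit} and the Cauchy--Schwarz inequality, $s\mapsto\dou_{s}\mu$ is absolutely continuous for $\W$.
The derivative in \eqref{e:EVI} is therefore an ordinary derivative for almost every $s$.
By \eqref{e:CD}, $(\domH,\W)$ is itself a geodesic space.
\end{remark}

\subsection{Optimality of the constants}

\begin{theorem}\label{t:sharp}
If $m\ne0$ and $\kappa>1/2$, then each of \eqref{e:T}, \eqref{e:C}, \eqref{e:EVI}, \eqref{e:CD}, and \eqref{e:HWI} fails.
\end{theorem}

\begin{proof}
Take $\pi_{\lambda}$ as in Remark~\ref{r:constants}, and let $\lambda\to\infty$.
By \eqref{e:example}, $\ent(\pi_{\lambda})\sim\fish(\pi_{\lambda})\sim m(B)\lambda\log\lambda$.
Inequality \eqref{e:HWI} with constant $1/2$ can be written
\[
\Bigl(\sqrt{\fish(\pi_{\lambda})}-\tfrac12\W(\pi_{\lambda},\pi)\Bigr)^{2}\le\fish(\pi_{\lambda})-\ent(\pi_{\lambda}).
\]
It follows that $\W^{2}(\pi_{\lambda},\pi)\sim4\,m(B)\lambda\log\lambda$.

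Hence \eqref{e:T} requires $4\le2/\kappa$, and \eqref{e:HWI} requires $1\le2-2\kappa$.
Since $\dou_{t}\pi_{\lambda}=\pi_{1+\e^{-t}(\lambda-1)}$, the ratio $\W(\dou_{t}\pi_{\lambda},\pi)/\W(\pi_{\lambda},\pi)$ tends to $\e^{-t/2}$, so \eqref{e:C} requires $\kappa\le1/2$ too.
The other two statements imply \eqref{e:T} with the same $\kappa$.
For \eqref{e:EVI}, take $\mu=\pi$.
For \eqref{e:CD}, take $\mu_{0}=\pi$, use $\ent(\mu_{r})\ge0$, divide by $r$, and let $r\to0$.
\end{proof}

\section{Appendix}

The following is a set-wise variant of the classical lower semi-continuity of convex functionals of measures \cite{GS64}.

\begin{lemma}\label{t:lsc}
Let $\mathfrak{R}$ be a countable ring of sets that covers a measurable space and generates its $\sigma$-algebra.
Let $a^{j},b^{j},a,b$ be non-negative measures and $\nu^{j}$ signed measures, all finite on $\mathfrak{R}$.
Assume that $a^{j}\to a$ and $b^{j}\to b$ on each set of $\mathfrak{R}$, and that $\mathsf{A}(a^{j},b^{j},\nu^{j})\to K<\infty$.
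Then there is $w\in L^{2}(a+b)$ such that $\nu:=w(a+b)$ satisfies $\mathsf{A}(a,b,\nu)\le K$, and $\nu^{j}\to\nu$ on $\mathfrak{R}$ along a subsequence.
\end{lemma}

\begin{proof}
By \eqref{e:jensen}, the sequence $(\nu^{j}(R))_{j}$ is bounded for each $R\in\mathfrak{R}$.
Along a diagonal subsequence it converges to some $\Lambda(R)$, and $\Lambda$ is finitely additive.
By \eqref{e:jensen} again and the lower semi-continuity of $\alpha$, for disjoint $R_{1},\dots,R_{p}\in\mathfrak{R}$,
\begin{equation}\label{e:sum}
\sum_{i}\alpha\bigl(a(R_{i}),b(R_{i}),\Lambda(R_{i})\bigr)\le K.
\end{equation}
Let $\sigma:=a+b$.
Since $\theta(a(R),b(R))\le\sigma(R)$, we get $\sum_{i}\Lambda(R_{i})^{2}/\sigma(R_{i})\le K$.
By the Cauchy--Schwarz inequality, the linear form $\sum_{i}z_{i}1_{R_{i}}\mapsto\sum_{i}z_{i}\Lambda(R_{i})$ is bounded in $L^{2}(\sigma)$.
The Riesz theorem gives $w\in L^{2}(\sigma)$ with $\Lambda(R)=\int_{R}w\,\dd\sigma$ for all $R\in\mathfrak{R}$.

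Write $\mathfrak{R}$ as an increasing union of finite rings $\mathfrak{R}_{n}$, and set $g:=(\dd a/\dd\sigma,\dd b/\dd\sigma,w)$.
Let $g_{n}$ be the $\sigma$-average of $g$ on each atom of $\mathfrak{R}_{n}$, and $0$ elsewhere.
By homogeneity, \eqref{e:sum} gives $\int\alpha(g_{n})\,\dd\sigma\le K$.
By martingale convergence on each $R\in\mathfrak{R}$, we have $g_{n}\to g$ almost everywhere.
Fatou's lemma and the lower semi-continuity of $\alpha$ yield $\int\alpha(g)\,\dd\sigma\le K$.
\end{proof}

\end{document}
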